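# Small-time global controllability of the Caginalp phase-field system by localized heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We control the Caginalp phase-field system by a single heat source supported in an arbitrarily small open set. For the quartic, logarithmic and double-obstacle potentials, every state can be steered arbitrarily close to every other state in any prescribed time. The same holds for a heat flux through an arbitrarily small part of the boundary. With an interior source, in dimension at most three, every trajectory that stays away from the singularities of the potential can be reached exactly, from every initial state and in any time. This determines the phase distributions on which a sliding mode can be enforced by local heating. The results for singular potentials require dimension at least two.

## 1. Introduction

The Caginalp system [7] for the temperature $\theta$ and the phase $\varphi$ in a body $\Omega$ is

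$$
\partial_t(\theta+\ell\varphi)-\kappa\Delta\theta=f+1_\omega u,\qquad
\partial_t\varphi-\nu\Delta\varphi+F'(\varphi)=\gamma\theta,\qquad
\partial_n\theta=\partial_n\varphi=0. \tag{1.1}
$$

Here $\ell,\kappa,\nu,\gamma>0$, the source $f$ is given, and the control $u$ acts in $\omega\subset\Omega$. The three standard potentials $F$ are

$$
\tfrac14(r^2-1)^2,\qquad (1+r)\log(1+r)+(1-r)\log(1-r)-c_0r^2,\qquad I_{[-1,1]}(r)-c_0r^2 .
$$

Barbu, Colli, Gilardi, Marinoschi and Rocca [5] studied how to force this system, from arbitrary data, onto a prescribed phase distribution in finite time. We solve this problem for a heater acting only on a small part of the body.

### Previous results

*Sliding mode control.* The results of [5] cover all three potentials and arbitrary data, but the actuator acts on all of $\Omega$. To prescribe the phase, it is inserted in the phase equation. When it is inserted in the heat balance, it prescribes only a combination $\theta+\alpha\varphi$. The subsequent works [8, 17] also use non-localized actuators.

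*Localized control.* Barbu [4] proved local controllability with a control in each equation. Ammar-Khodja, Benabdallah, Dupaix and Kostin [2], and González-Burgos and Pérez-García [14], obtained controllability to trajectories with one control. Their global results need an almost linear nonlinearity, of growth $o(|r|\log^{3/2}|r|)$. This excludes all three potentials above. For these potentials, to my knowledge, only controllability near a reference trajectory was known.

*The scalar obstruction.* For the Allen–Cahn equation $\varphi_t-\Delta\varphi+\varphi^3-\varphi=1_\omega u$, small-time global controllability is false: away from $\omega$, solutions obey bounds independent of the control (see [3, 13]). The known positive global results concern steady states, one space dimension and large time [10, 16].

We show that this obstruction disappears when the phase is driven through the temperature.

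### Results

Let $\Omega\subset\mathbb R^d$ be bounded, connected and smooth. Put $H=L^2(\Omega)$, with norm $\|\cdot\|$, and $V=H^1(\Omega)$. Let $A:V\to V'$ be $-\Delta$ with Neumann conditions, and let $D(A)$ be its domain in $H$.

Assume $F=\widehat\beta+F_0$, where both terms are even, $F_0'$ is Lipschitz, and $\widehat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous with $\widehat\beta(0)=0$. Put $\beta=\partial\widehat\beta$ and read $F'$ as $\beta+F_0'$. We assume one of the following.

- **(Q)** $\beta(r)=r^3$. In this case put $J=\mathbb R$.
- **(S)** $(-1,1)\subset D(\beta)\subset[-1,1]$ and $d\ge2$. In this case put $J=(-1,1)$.

This covers the three standard potentials. The admissible phases form the set $K=\{\varphi\in H:\varphi\in\overline J\text{ a.e.}\}$.

We consider two actuators $B:\mathsf U\to V'$.

- *Interior:* $\mathsf U=L^2(\omega)$ and $Bu=1_\omega u$, where $\omega\subset\Omega$ is any nonempty open set.
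- *Boundary* ($d\ge2$): $\mathsf U=L^2(\Gamma_0)$ and $\langle Bu,v\rangle=\int_{\Gamma_0}uv$, where $\Gamma_0\subset\partial\Omega$ is any nonempty relatively open set. This replaces the term $1_\omega u$ by the condition $\kappa\partial_n\theta=1_{\Gamma_0}u$.

Controls belong to $L^2(0,T;\mathsf U)$, and $f\in L^2(0,T;H)$.

**Theorem 1 (approximate controllability).** Take either actuator. For all $T>0$, $\varepsilon>0$ and $(\theta_0,\varphi_0),(\theta_1,\varphi_1)\in H\times K$, there is a control such that the solution starting at $(\theta_0,\varphi_0)$ satisfies
$$\|\theta(T)-\theta_1\|+\|\varphi(T)-\varphi_1\|<\varepsilon .$$

Call a solution *separated* if, on some time interval, its phase takes values in a compact subset of $J$.

**Theorem 2 (exact controllability to trajectories).** Take the interior actuator, $d\le3$ and $F\in C^2(J)$. Let $T>0$, and let $(\hat\theta,\hat\varphi)$ be a separated solution on $[0,T]$, with data in $H\times K$ and any control $\hat u$. For every $(\theta_0,\varphi_0)\in H\times K$ there is a control such that
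$$(\theta,\varphi)(T)=(\hat\theta,\hat\varphi)(T).$$
For the quartic potential, every solution is separated. For the logarithmic potential, every solution with $f=0$ and $\hat u=0$ is separated.

**Corollary 3 (sliding modes).** In the setting of Theorem 2, let $f=0$. Let $\varphi^*\in D(A)$ take values in a compact subset of $J$, and put $\theta^*=\gamma^{-1}(\nu A\varphi^*+F'(\varphi^*))$. The following are equivalent.

1. Some controlled solution satisfies $\varphi(t)=\varphi^*$ on some time interval.
2. $\theta^*\in D(A)$ and $\Delta\theta^*=0$ a.e. in $\Omega\setminus\omega$.
3. For every initial state and every $T^*>0$, some control $\bar u$ gives $(\theta,\varphi)(t)=(\theta^*,\varphi^*)$ for all $t\ge T^*$.

Moreover, let $\bar e$ denote $\theta+\ell\varphi$ along the motion in (3). For every measurable disturbance $|\mathsf d|\le\rho$, this motion is the only solution with the same initial state under the relay law
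$$u\in\bar u+\mathsf d-\rho\operatorname{sign}(\theta+\ell\varphi-\bar e)\quad\text{in }\omega .$$

In particular, every separated equilibrium, stable or not, can be reached exactly in any time.

The controls and the transient temperatures are large, and no constraints on them are imposed. The pair $(\bar u,\bar e)$ depends on the initial state, as in integral sliding mode control [18]. For targets that touch the obstacle, we prove only approximate reachability.

### Method

We first *erase* the phase and then *write* a new one.

Along a trajectory with very large temperature, the graph $\beta$ is so stiff that perturbations of the phase vanish. Perturbations of the enthalpy then solve the heat equation, which is controllable. The Borsuk–Ulam theorem provides such large trajectories that start at zero and return close to zero. In this way we reach phase zero with an arbitrary enthalpy.

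We then choose this enthalpy to contain a high-frequency wave. As the wave decays, the nonlinearity turns it into a prescribed change of phase.

The first step is an instance of Coron's return method [9], and it uses a time iteration inspired by Lebeau and Robbiano [15]. The second is related in spirit to the method of Agrachev and Sarychev [1]. The final local step adapts the Carleman approach of [2, 14].

## 2. Framework and basic estimates

We use the enthalpy $e=\theta+\ell\varphi$ and the odd Lipschitz function $g(r)=F_0'(r)+\gamma\ell r$. With general sources $h=(h_1,h_2)$, the state $X=(e,\varphi)$ solves

$$
e'+\kappa Ae=\kappa\ell A\varphi+h_1,\qquad
\varphi'+\nu A\varphi+\xi+g(\varphi)=\gamma e+h_2,\qquad \xi\in\beta(\varphi). \tag{2.1}
$$

The control system corresponds to $h=(f+Bu,0)$. Put $\|z\|_*^2=\langle z,(I+A)^{-1}z\rangle$, and give $\mathcal X=V'\times H$ the norm $|X|^2=\frac{\gamma}{\kappa\ell}\|e\|_*^2+\|\varphi\|^2$.

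We use the known subdifferential structure of the system (cf. [11]). The functional
$$\mathcal E(X)=\frac{\gamma}{2\ell}\|e-\ell\varphi\|^2+\frac\nu2\|\nabla\varphi\|^2+\int_\Omega\widehat\beta(\varphi),$$
extended by $+\infty$ outside $H\times V$, is convex and lower semicontinuous on $\mathcal X$. Its subgradients are $(\kappa(I+A)\theta,\ \nu A\varphi+\xi-\gamma\theta)$, where $\theta=e-\ell\varphi\in V$, $\varphi\in D(A)$, $\xi\in H$ and $\xi\in\beta(\varphi)$. Thus (2.1) reads $X'+\partial\mathcal E(X)+\mathcal NX\ni h$, with the Lipschitz map $\mathcal NX=(-\kappa\theta,F_0'(\varphi))$.

The theory in [6, Ch. III] gives the following. For $X(0)\in V'\times K$ and $h\in L^2(0,T;\mathcal X)$ there is a unique solution $X\in C([0,T];\mathcal X)$ with $\sqrt t\,X'\in L^2(0,T;\mathcal X)$. The function $\mathcal E(X)$ is integrable, and $\frac d{dt}\mathcal E(X)=(h-\mathcal NX-X',X')_{\mathcal X}$ for $t>0$. If $\mathcal E(X(0))<\infty$, then $\varphi',A\varphi,\xi\in L^2(0,T;H)$. The last assertion uses

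$$(A\varphi,\xi)\ge0\qquad\text{for }\varphi\in D(A),\ \xi\in H,\ \xi\in\beta(\varphi). \tag{2.2}$$

For the minimal section $\beta^\circ$, (2.2) follows by Yosida approximation. Any other section differs from it only on countably many level sets of $\varphi$, where $A\varphi=0$ a.e.

If $e(0)\in H$, linear theory gives $e\in C([0,T];H)\cap L^2(0,T;V)$. The solution is an odd function of $(X(0),h)$. We write $S(t)$ for the flow with $h=0$.

In all estimates, time intervals have length at most $1$, and $L^pH$ abbreviates $L^p$ in time with values in $H$. Comparison principles for the phase equation are obtained as usual, by testing with the positive part of a difference.

Suppose $z'+\kappa Az=\kappa\ell Av+h_1$ with $v\in L^2V$. Testing with $(I+A)^{-1}z$ gives

$$
\frac12\frac d{dt}\|z\|_*^2+\frac\kappa2\|z\|^2\le\kappa\|z\|_*^2+\frac{\kappa\ell^2}2\|v\|^2+\|h_1\|_*\|z\|_* . \tag{2.3}
$$

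From this, and from testing with $z$, we obtain

$$\sup_t\|z\|_*+\|z\|_{L^2H}\le C\big(\|z(0)\|_*+\|v\|_{L^2H}+\|h_1\|_{L^1V'}\big), \tag{2.4}$$

$$\sup_t\|z\|\le C\big(\|z(0)\|+\|\nabla v\|_{L^2H}+\|h_1\|_{L^1H}\big). \tag{2.5}$$

The constants in the next lemma do not depend on the size of the solutions. This is essential later.

**Lemma 4.** Let $X,\tilde X$ solve (2.1) on $[0,\tau]$, $\tau\le1$, with sources $h,\tilde h$. Put $(z,v)=X-\tilde X$.

(a) We have
$$\sup_t|X-\tilde X|^2+\int_0^\tau\big(\|z\|^2+\|\nabla v\|^2+(\xi-\tilde\xi,v)\big)\le C\big(|X(0)-\tilde X(0)|+\|h-\tilde h\|_{L^1\mathcal X}\big)^2 .$$

(b) If $h_2=\tilde h_2$, then $\|v(t)\|\le C(\|v(s)\|+\sqrt{t-s}\,\|z\|_{L^2H})$ for $s\le t$, and
$$\sup_t(\|z\|+\|v\|)\le C\big(\|z(0)\|+\|v(0)\|+\|h_1-\tilde h_1\|_{L^1H}\big).$$

(c) If $h=\tilde h$, then $\|z(\tau)\|+\|v(\tau)\|\le C\tau^{-1/2}|X(0)-\tilde X(0)|$.

(d) If $h=\tilde h$ and $X(0)-\tilde X(0)=(E,0)$ with $E\in H$, then
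$$|X(\tau)-\tilde X(\tau)-(E,0)|\le C\sqrt\tau\,\|E\| .$$

(e) $S(\tau)$ maps bounded subsets of $V'\times K$ to relatively compact subsets of $\mathcal X$.

*Proof.* Testing the difference of the phase equations with $v$ gives
$$\tfrac12\tfrac d{dt}\|v\|^2+\nu\|\nabla v\|^2+(\xi-\tilde\xi,v)\le C\|v\|^2+(\gamma\|z\|+\|h_2-\tilde h_2\|)\|v\|,$$
and $(\xi-\tilde\xi,v)\ge0$. This yields the first bound in (b). Adding (2.3) and using Gronwall's lemma yields (a). The second bound in (b) follows from (a) and (2.5).

For (c), use (a) to choose a time $s$ with $\|z(s)\|\le C\tau^{-1/2}|X(0)-\tilde X(0)|$, and apply (2.5) on $[s,\tau]$.

For (d), parts (a) and (b) give $\sup\|v\|\le C\sqrt\tau\|E\|$. Apply (2.4) to $z-e^{-\kappa tA}E$, and use $\|e^{-\kappa\tau A}E-E\|_*\le\sqrt{\kappa\tau}\,\|E\|$.

For (e), use (a) with $\tilde X=0$ and the inequality $\widehat\beta(\varphi)\le\xi\varphi$. They give $\int_0^\tau\mathcal E(X)\le C|X(0)|^2$. Since $\frac d{dt}\mathcal E(X)\le C|X|^2$, we get $\mathcal E(X(\tau))\le C|X(0)|^2/\tau$. Finally, $H\times V$ embeds compactly in $\mathcal X$. ∎

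**Lemma 5 (the heat equation).** For either actuator and $0<\delta\le1$, there is a linear map $L_\delta:V'\to L^2(0,\delta;\mathsf U)$, of norm at most $e^{C/\delta}$, such that the solution of
$$w'+\kappa Aw=BL_\delta w_0,\qquad w(0)=w_0$$
vanishes at time $\delta$. Moreover, the states reachable at time $\delta$ from any $w_0$ are dense in $V'$.

*Proof.* For an interior control and data in $H$, null controllability of the Neumann heat equation with cost $e^{C/\delta}$ is known [12, 13]. Free evolution for a time $\delta/2$ maps $V'$ to $V$ with norm at most $C/\delta$. This extends the result to data in $V'$.

For a boundary control, first smooth the datum in the same way. Enlarge $\Omega$ smoothly across $\Gamma_0$, extend the datum in $H^1$, and use an interior control supported in the added region. The solution lies in $L^2H^2$. Its flux on $\partial\Omega$ is an $L^2$ control supported in $\Gamma_0$, with the required bound.

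In both cases the null control of minimal norm is linear in $w_0$. Finally, $L_\delta(w_0-w_1)$ steers $w_0$ to $e^{-\kappa\delta A}w_1$, and these states are dense. ∎

## 3. Erasing the phase

Until the proof of Theorem 1 at the end of Section 4, we take $f=0$.

Let $\mathcal R$ be the set of $\varphi_1\in K$ with the following property: for all $e_1\in H$, $X_0\in V'\times K$, $T>0$ and $\varepsilon>0$, some control steers $X_0$ to a state with $|X(T)-(e_1,\varphi_1)|<\varepsilon$. The set $\mathcal R$ is closed in $H$. This section proves that $0\in\mathcal R$.

### Coming back from large states

**Lemma 6.** Let $X$ be a controlled solution on $[0,\delta]$, $\delta\le1$. Let $w$ solve $w'+\kappa Aw=Bu$, $w(0)=e(0)$, with the same control. If $Y\ge1$ and $\|\varphi(0)\|+\|w\|_{L^2H}\le Y$, then
$$\|\varphi\|_{L^2H}+\|e-w\|_{L^2H}+\|(e-w)(\delta)\|_*\le CY^{1/2},\qquad \|\varphi(\delta)\|\le C\delta^{-1/2}Y^{3/4}.$$

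*Proof.* Put $n=\|\varphi\|_{L^2H}$. By (2.4), both norms of $e-w$ are at most $Cn$. Under either (Q) or (S) we have $\xi\varphi\ge\varphi^4-1$. Testing the phase equation with $\varphi$ therefore gives, for $0\le s\le\delta$,
$$\tfrac12\|\varphi(\delta)\|^2+\int_s^\delta\!\!\int_\Omega\varphi^4\le\tfrac12\|\varphi(s)\|^2+C(1+Yn+n^2).$$
With $s=0$ we get $n^4\le C(Y^2+n^2)$, so $n\le CY^{1/2}$. Averaging over $s$ then gives $\|\varphi(\delta)\|^2\le n^2/\delta+CY^{3/2}$. ∎

**Proposition 7.** For each $\tau\in(0,1]$ there is a compact set $\mathcal C_\tau\subset\mathcal X$ with the following property. For every $M>0$, one can assign a control on $(0,\tau)$ to each $X_0\in V'\times K$ so that the map $X_0\mapsto X(\tau)$ is continuous and odd, and sends $\{|X_0|\le M\}$ into $\mathcal C_\tau$.

*Proof.* On an interval of length $\delta$, use the control $L_\delta e(0)$. The resulting endpoint map is continuous and odd. By Lemmas 5 and 6, there is $C_1>0$ such that

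$$|X(0)|\le M',\quad M'\ge1\quad\Longrightarrow\quad|X(\delta)|\le e^{C_1/\delta}(M')^{3/4}. \tag{3.1}$$

Define
$$\log M_j=\frac{112\,C_1}{\tau}\Big(\frac87\Big)^j,\qquad \delta_j=\frac{8C_1}{\log M_j}.$$
Then $e^{C_1/\delta_j}M_j^{3/4}=M_j^{7/8}=M_{j-1}$ and $\sum_{j\ge1}\delta_j=\tau/2$.

Choose $m$ with $M_m\ge M$, and apply (3.1) successively on intervals of lengths $\delta_m,\dots,\delta_1$. In time less than $\tau/2$, the state enters the ball of radius $M_0$. Use the zero control afterwards. At time $\tau/2$ the state lies in a ball whose radius is independent of $M$. Lemma 4(e) completes the proof. ∎

### Large temperatures suppress perturbations of the phase

**Lemma 8.** Let $\tau\le1$, $R_n\to\infty$, and $p_n\to p\ne0$ in $\mathsf U$. Fix $X_0=(e_0,\varphi_0)\in V'\times K$ and $u_0\in L^2(0,\tau;\mathsf U)$. Let $\bar X_n$ start from $0$ with the constant control $R_np_n$, and let $X_n$ start from $X_0$ with control $R_np_n+u_0$. Then
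$$X_n(\tau)-\bar X_n(\tau)\to(w^0(\tau),0)\quad\text{in }\mathcal X,$$
where $(w^0)'+\kappa Aw^0=Bu_0$ and $w^0(0)=e_0$.

*Proof.* By Lemma 4(a) and density, we may assume $\mathcal E(X_0)<\infty$. It suffices to show that every subsequence has a further subsequence along which the conclusion holds. Put $Q=(0,\tau)\times\Omega$ and $w(t)=\int_0^te^{-\kappa sA}Bp\,ds$.

*Step 1: $w\ne0$ a.e. in $Q$.* Both $B$ and the heat semigroup are injective. So for each $t>0$, the function $w'(t)=e^{-\kappa tA}Bp$ is not identically zero. It is real analytic in the connected set $\Omega$, since it comes from a solution of the heat equation. Hence $w'\neq0$ a.e. in $Q$. But $w'=0$ a.e. on $\{w=0\}$, so this set is null.

*Step 2: $\xi_n/R_n\to\gamma w$ and $\bar\xi_n/R_n\to\gamma w$ in $L^2(Q)$.* Lemma 6, with $Y=CR_n$, gives $\varphi_n/R_n\to0$ and $e_n/R_n\to w$ in $L^2(Q)$. Hence
$$\varphi_n'+\nu A\varphi_n+\xi_n=R_nG_n,\qquad G_n\to\gamma w\ \text{ in }L^2(Q).$$
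In particular, $\xi_n/R_n\to\gamma w$ in distributions. Testing with $\xi_n$ and using (2.2) gives
$$\|\xi_n\|_{L^2(Q)}^2\le\int_\Omega\widehat\beta(\varphi_0)+R_n\|G_n\|_{L^2(Q)}\|\xi_n\|_{L^2(Q)} .$$
Thus $\limsup\|\xi_n/R_n\|_{L^2(Q)}\le\|\gamma w\|_{L^2(Q)}$, and the convergence is strong. The same argument applies to $\bar\xi_n$.

By Step 1, along a subsequence, both $\xi_n$ and $\bar\xi_n$ tend a.e. to $(\operatorname{sign}w)\cdot\infty$.

*Step 3: $v_n:=\varphi_n-\bar\varphi_n\to0$ in $L^2(Q)$.* Under (S), both phases are bounded and tend a.e. to $\operatorname{sign}w$, which proves the claim.

Under (Q), $|\bar\varphi_n|\to\infty$ a.e. Lemma 4(a) bounds $\int_Q(\varphi_n^2+\varphi_n\bar\varphi_n+\bar\varphi_n^2)v_n^2$ uniformly in $n$. The bracket is at least $\frac34\bar\varphi_n^2$ and at least $\frac14v_n^2$. Hence, for every $\Lambda>0$,
$$\int_Qv_n^2\le C\Lambda^{-2}+C\,\big|\{|\bar\varphi_n|\le\Lambda\}\big|^{1/2}.$$
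Let $n\to\infty$ and then $\Lambda\to\infty$.

*Step 4: the final time.* Put $z_n=e_n-\bar e_n$. By (2.4) and Step 3, $z_n\to w^0$ in $C([0,\tau];V')\cap L^2H$. Averaging the first bound of Lemma 4(b) over $s\in(\tau-\sigma,\tau)$ gives
$$\|v_n(\tau)\|\le C\sigma^{-1/2}\|v_n\|_{L^2(Q)}+C\sqrt\sigma .$$
Let $n\to\infty$ and then $\sigma\to0$. ∎

### The return argument

**Proposition 9.** $0\in\mathcal R$.

*Proof.* Fix $e_1\in H$, $T>0$ and $\varepsilon>0$. Choose $\tau\le\min(1,T/2)$ with $\sqrt\tau\|e_1\|\le\varepsilon$. We use the zero control until time $T-2\tau$. It therefore suffices to work on $[0,2\tau]$, starting from an arbitrary $X_0$.

Choose an orthogonal projection $P$ in $\mathcal X$, of finite rank $N\geq1$, with $|X-PX|\le\varepsilon$ on $\mathcal C_\tau$. Let $\Sigma$ be the unit sphere of an $(N+1)$-dimensional subspace of $\mathsf U$.

For $n\in\mathbb N$ and $p\in\Sigma$, define a trajectory as follows. Start from $0$ and use the constant control $np$ on $(0,\tau)$. On $(\tau,2\tau)$ use Proposition 7, with one value of $M$ large enough for all $p\in\Sigma$.

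The map $p\mapsto PX(2\tau)$ is continuous and odd, from an $N$-sphere to $\mathbb R^N$. By the Borsuk–Ulam theorem, it vanishes at some $p_n$. Let $\bar X_n$ be the corresponding trajectory and $\bar u_n$ its control. Since $\bar X_n(2\tau)\in\mathcal C_\tau$,

$$|\bar X_n(2\tau)|\le\varepsilon\qquad\text{for all }n. \tag{3.2}$$

Pass to a subsequence with $p_n\to p\in\Sigma$. By Lemma 5, choose $u_0$ on $(0,\tau)$ so that the function $w^0$ of Lemma 8 satisfies $\|w^0(\tau)-e_1\|_*\le\varepsilon$. Extend $u_0$ by zero, and let $X_n$ start from $X_0$ with control $\bar u_n+u_0$. For large $n$, Lemma 8 gives
$$|X_n(\tau)-\bar X_n(\tau)-(e_1,0)|\le C\varepsilon .$$
The two controls agree on $(\tau,2\tau)$. Lemma 4(a) and (d) therefore give
$$|X_n(2\tau)-\bar X_n(2\tau)-(e_1,0)|\le C\varepsilon+C\sqrt\tau\|e_1\|\le C\varepsilon ,$$
with $C$ independent of $n$, $\tau$ and $\varepsilon$. Together with (3.2), this proves the claim. ∎

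## 4. Writing a prescribed phase

We now prove that $\mathcal R=K$. The next lemma reduces this to constructing approximate solutions of a scalar equation.

**Lemma 10.** Let $\varphi_a\in\mathcal R$ and $\varphi_b\in K$. Suppose that for each $\varepsilon>0$ there are sequences
$$E_k\in H,\qquad\psi_k\in H^1(0,\tfrac1k;H)\cap L^2(0,\tfrac1k;D(A)),\qquad\zeta_k\in L^2(0,\tfrac1k;H),\quad\zeta_k\in\beta(\psi_k),$$
such that, with $w_k(t)=e^{-\kappa tA}E_k$ and $r_k=\psi_k'+\nu A\psi_k+\zeta_k-\gamma w_k$,
$$\limsup_{k\to\infty}\Big(\|\psi_k(0)-\varphi_a\|+\|\psi_k(\tfrac1k)-\varphi_b\|+\|w_k(\tfrac1k)\|+\|\psi_k\|_{L^2H}+\|r_k\|_{L^1H}\Big)\le\varepsilon .$$
Then $\varphi_b\in\mathcal R$.

*Proof.* Let $z_k'+\kappa Az_k=\kappa\ell A\psi_k$ with $z_k(0)=0$. Then $(w_k+z_k,\psi_k)$ solves (2.1) with $h=(0,\ r_k+g(\psi_k)-\gamma z_k)$. By (2.4) and Lemma 4(a),
$$\limsup_k|S(\tfrac1k)(E_k,\varphi_a)-(0,\varphi_b)|\le C\varepsilon .$$
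By Lemma 4(d), for each fixed $e_1\in H$,
$$\limsup_k|S(\tfrac1k)(E_k+e_1,\varphi_a)-(e_1,\varphi_b)|\le C\varepsilon .$$
Fix a large $k>1/T$. Since $\varphi_a\in\mathcal R$, we can reach a state within $\varepsilon$ of $(E_k+e_1,\varphi_a)$ at time $T-1/k$. Then switch off the control and apply Lemma 4(a). ∎

Let $m\in\{1,2\}$, $m\le d$, and $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$. We write $\langle\cdot\rangle$ for the mean over $\mathbb T^m$. A *profile* is a real finite sum
$$\Theta(s,y)=\sum_{n\in\mathbb Z^m\setminus\{0\}}c_ne^{-\kappa|n|^2s}e^{in\cdot y}.$$
Its *response* $\Psi$ solves $\partial_s\Psi-\nu\Delta_y\Psi=\Theta$ with $\Psi(0)=0$. Both have mean zero, and both decay exponentially in $s$ together with their derivatives. For a function $Z(s,y)$, write
$$Z^k(t,x)=Z(k^2t,kx_1,\dots,kx_m).$$

**Lemma 11.** Let $\Theta$ be a profile and $\chi\in C_c^\infty(\Omega)$. Put $q_k(t)=e^{-\kappa tA}(\chi\Theta^k(0))$. Then
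$$\|q_k-\chi\Theta^k\|_{L^1(0,1/k;H)}+\|q_k(1/k)\|\le Ck^{-3}.$$

*Proof.* It suffices to treat one mode. Put $E=\chi e^{ikn\cdot x}$ and $\mu=k^2|n|^2$. Since
$$(A-\mu)E=(-2ik\,n\cdot\nabla\chi-\Delta\chi)e^{ikn\cdot x},$$
iteration gives $\|(A-\mu)^jE\|\le C_jk^j$. For $\lambda\ge0$, considering $\lambda\ge\mu/2$ and $\lambda<\mu/2$ separately, we find
$$|e^{-\kappa t\lambda}-e^{-\kappa t\mu}|\le\kappa te^{-\kappa t\mu/2}|\lambda-\mu|+8\mu^{-3}|\lambda-\mu|^3 .$$
The spectral theorem now gives
$$\|e^{-\kappa tA}E-e^{-\kappa t\mu}E\|\le C\big(kte^{-\kappa k^2t/2}+k^{-3}\big).$$
Integrate this bound over $(0,1/k)$, and evaluate it at $t=1/k$. ∎

### The quartic potential

**Proposition 12.** Under (Q), $\mathcal R=H$.

*Proof.* Take $m=1$ and $\Theta=e^{-\kappa s}\cos y+e^{-4\kappa s}\cos2y$. Then $\Psi=p_1(s)\cos y+p_2(s)\cos2y$, where
$$p_j(s)=\int_0^se^{-\nu j^2(s-r)-\kappa j^2r}\,dr>0\qquad(s>0).$$
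We have $\langle\Psi^3\rangle=\frac34p_1^2p_2$. Hence $\mu_0:=\int_0^\infty\langle\Psi^3\rangle\,ds>0$.

Let $\partial_sW-\nu\partial_y^2W=-\Psi^3$ with $W(0)=0$. Expanding in Fourier modes shows that $|W+\mu_0|+|\partial_yW|\le Ce^{-cs}$ for some $c>0$.

Given a real $\chi\in C_c^\infty(\Omega)$, set
$$E_k=\gamma^{-1}k^{8/3}\chi\Theta^k(0),\qquad\psi_k=k^{2/3}\chi\Psi^k+\chi^3W^k,\qquad\zeta_k=\psi_k^3 .$$
Direct computation gives, uniformly in $x$ and for some $c>0$,
$$(\partial_t-\nu\Delta)\psi_k=k^{8/3}\chi\Theta^k-k^2\chi^3(\Psi^k)^3+O\big(1+k^{5/3}e^{-ck^2t}\big),$$
$$\psi_k^3=k^2\chi^3(\Psi^k)^3+O\big(1+k^{4/3}e^{-ck^2t}\big).$$
By Lemma 11, it follows that $\|r_k\|_{L^1H}+\|w_k(1/k)\|\le Ck^{-1/3}$. Moreover,
$$\psi_k(0)=0,\qquad\psi_k(1/k)\to-\mu_0\chi^3,\qquad\|\psi_k\|_{L^2H}^2\le Ck^{-2/3}.$$
Proposition 9 and Lemma 10 give $-\mu_0\chi^3\in\mathcal R$. These functions are dense in $H$, because $C_c^\infty(\Omega)$ is dense in $L^6$ and cubing maps $L^6$ continuously onto $L^2$. ∎

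### Singular potentials

Here we use a wave that pushes the phase against the upper endpoint of $J$ while keeping it away from the lower one. The reaction of the potential then lowers the mean phase. We take $m=2$; this is where $d\ge2$ is used.

**Lemma 13.** For every $\delta>0$ there is a profile on $\mathbb T^2$ whose response satisfies $\max\Psi=1$ and $\Psi\ge-\delta$ on $[0,\infty)\times\mathbb T^2$.

*Proof.* Let $G(s,y)=\sum_{n\in\mathbb Z^2}e^{-|n|^2s}e^{in\cdot y}$. Poisson summation gives $G>0$ and $G(s,0)\ge1/s$. Positivity for $s\le1$, and the Fourier series for $s\ge1$, give $G-1\ge-Ce^{-s}$.

For $N\in\mathbb N$ and $\sigma=4^{-N}$, put
$$\Theta=\sum_{j=1}^N4^j\big(G(4^j(\kappa s+\sigma),2^jy)-1\big).$$
Its response is
$$\Psi(s,y)=\sum_{j=1}^N4^j\int_0^s\Big(G\big(4^j(\nu(s-r)+\kappa r+\sigma),2^jy\big)-1\Big)\,dr .$$
Therefore
$$\Psi\ge-C\sum_{j\ge1}4^js\,e^{-\min(\kappa,\nu)4^js}\ge-C',\qquad\Psi(\sigma,0)\ge\frac N{\kappa+\nu+1}-2,$$
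with $C'$ independent of $N$.

The Fourier coefficients of $\Theta(0)$ are summable. Truncating the Fourier series thus gives a profile whose response differs uniformly from $\Psi$ by at most $1$. Take $N$ large and divide by the maximum of this response. ∎

**Lemma 14.** Fix $\delta\in(0,1/5]$ and a profile as in Lemma 13. There is $\eta>0$ with the following property. Let $c\in[-1+5\delta,0]$ and $c'\in[c-\eta,c]$. For all large $k$ there is $a=a_k\in[0,2]$ such that the solution of

$$\partial_s\Phi-\nu\Delta\Phi+k^{-2}\Xi=a\Theta,\qquad\Xi\in\beta(\Phi),\qquad\Phi(0)=c \tag{4.1}$$

on $(0,k)\times\mathbb T^2$ satisfies

$$\int_0^k\big(k^{-2}\|\Xi\|_{L^2(\mathbb T^2)}+\|\nabla\Phi\|_{L^2(\mathbb T^2)}^2\big)\,ds\le C,\qquad\|\Phi(k)-c'\|_{L^2(\mathbb T^2)}\to0, \tag{4.2}$$

with $C$ independent of $k$.

*Proof.* Problem (4.1) is a scalar subdifferential equation. It has a unique strong solution, which depends continuously on $a$. Put
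$$a_*=1-c+\delta\le2,\qquad b=\sup\{|\xi|:\xi\in\beta(r),\ |r|\le1-\delta/2\}.$$
Let $a\in[0,a_*]$, and take $k$ so large that $b/k\le\delta/2$.

*Barriers.* For $s\le k$, the function $c+a\Psi-2\delta-k^{-2}bs$ takes values in $[-1+\delta/2,1-\delta]$. It is therefore a subsolution of (4.1). Hence $\Phi\ge-1+\delta/2$ and $\Xi\ge-b$.

The function $W=c+a\Psi+k^{-2}bs-\Phi$ then satisfies
$$\partial_sW-\nu\Delta W=k^{-2}(\Xi+b)\ge0,\qquad W(0)=0 .$$
So $W\ge0$ and $\langle W\rangle$ is nondecreasing.

Fix $s_1$ such that $\Psi\le1/4$ for $s\ge s_1$. For $s_1\le s\le k$, the inequality $W\ge0$ gives $\Phi\le\frac12+\frac\delta2\le1-\frac\delta2$. Thus

$$|\Xi|\le b\qquad\text{for }s_1\le s\le k. \tag{4.3}$$

*Choice of $a$.* Let $\Psi$ attain its maximum at time $s_0$, and define
$$2\eta=\big\langle(\delta-2(1-\Psi(s_0)))^+\big\rangle>0 .$$
This number does not depend on $c$ or $k$.

If $a=a_*$, then $W\ge0$ and $\Phi\le1$ give
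$$W(s_0)\ge(c+a_*\Psi(s_0)-1)^+\ge(\delta-2(1-\Psi(s_0)))^+ .$$
Hence $\langle\Phi(k)\rangle=c+b/k-\langle W(k)\rangle\le c-\eta$ for large $k$.

If $a=0$, the constant $c\le0$ is a subsolution, so $\langle\Phi(k)\rangle\ge c$. By continuity, some $a_k\in[0,a_*]$ gives $\langle\Phi(k)\rangle=c'$.

*Bounds.* Testing (4.1) with $\Phi$, and using $|\Phi|\le1$, bounds the gradient term in (4.2). Testing with $k^{-2}\Xi$, and using (2.2) on the torus, bounds $k^{-2}\Xi$ in $L^2((0,s_1)\times\mathbb T^2)$. Together with (4.3), this proves the first part of (4.2).

For $s\ge s_1$, the function $\Phi$ solves a heat equation with source $O(e^{-\kappa s}+k^{-2})$. Duhamel's formula and the spectral gap on $\mathbb T^2$ give $\|\Phi(k)-\langle\Phi(k)\rangle\|_{L^2}\to0$. ∎

**Proposition 15.** Under (S), $\mathcal R=K$.

*Proof.* Let $c,c'$ be as in Lemma 14. Suppose that $\varphi_a\in\mathcal R$ equals $c$ on an open cube $D\subset\Omega$. We claim that

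$$\varphi_b:=\varphi_a+(c'-c)1_D\in\mathcal R. \tag{4.4}$$

Given $\varepsilon>0$, choose a cube $D'\Subset D$ with $|D\setminus D'|\le\varepsilon^2$. Choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $D'$. Choose $\tilde\varphi\in C_c^\infty(\Omega)$ with values in $(-1,1)$, equal to $c$ on $\operatorname{supp}\chi$, and with $\|\tilde\varphi-\varphi_a\|\le\varepsilon$.

With $a_k,\Phi,\Xi$ from Lemma 14, set
$$E_k=\gamma^{-1}k^2a_k\chi\Theta^k(0),\qquad\psi_k=\tilde\varphi+\chi(\Phi^k-c).$$
Let $\zeta_k=\Xi^k$ on $\{\chi=1\}$ and $\zeta_k=\beta^\circ(\psi_k)$ elsewhere. Where $0<\chi<1$, the value $\psi_k$ belongs to $(-1,1)$ and lies between $c$ and $\Phi^k$. By monotonicity of $\beta$,
$$|\zeta_k-\chi\Xi^k|\le C_\varepsilon+2|\Xi^k|1_{D\setminus D'} .$$
Since $(\partial_t-\nu\Delta)\Phi^k+\Xi^k=k^2a_k\Theta^k$, we obtain, with $q_k$ as in Lemma 11,
$$|r_k|\le2k^2|q_k-\chi\Theta^k|+C_\varepsilon\big(1+k|(\nabla_y\Phi)^k|\big)+2|\Xi^k|1_{D\setminus D'} .$$

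Covering by period cubes shows that every $Z\in L^2(\mathbb T^2)$ satisfies
$$\|Z^k\|\le C\|Z\|_{L^2(\mathbb T^2)},\qquad\|Z^k\|_{L^2(D\setminus D')}\le C\varepsilon\|Z\|_{L^2(\mathbb T^2)}$$
for large $k$, with $C$ independent of $\varepsilon$. Lemma 11 and (4.2) now give
$$\|r_k\|_{L^1H}\le C_\varepsilon k^{-1/2}+C\varepsilon,\qquad\|w_k(1/k)\|\to0 .$$
Also $\psi_k(0)=\tilde\varphi$, $\ \psi_k(1/k)\to\tilde\varphi+\chi(c'-c)$ in $H$, and $\|\psi_k\|_{L^2H}\le Ck^{-1/2}$. Lemma 10 proves (4.4).

Given $c^*\in(-1,0)$, choose $\delta$ with $-1+5\delta\le c^*$. Finitely many applications of (4.4) change the value on $D$ from $0$ to $c^*$, and change nothing outside $D$. The system is odd, so $\mathcal R=-\mathcal R$, and the same holds for $c^*\in(0,1)$.

Starting from $0\in\mathcal R$, we obtain every step function with values in $(-1,1)$ supported on finitely many disjoint cubes. These functions are dense in $K$. ∎

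### Proof of Theorem 1

Let $X_1=(\theta_1+\ell\varphi_1,\varphi_1)\in H\times K$. Choose $\tau\le\min(T,1)/2$ so small that
$$\|S(\tau)X_1-X_1\|_{H\times H}+\|f\|_{L^1(T-2\tau,T;H)}\le\varepsilon .$$
Use the zero control until time $T-2\tau$.

From then on, consider first the system with $f=0$. Since $\mathcal R=K$, some control gives $|X(T-\tau)-X_1|\le\varepsilon\sqrt\tau$. Use the zero control on $(T-\tau,T)$. Lemma 4(c) gives $\|X(T)-X_1\|_{H\times H}\le C\varepsilon$.

Now restore $f$ and keep the same control. By Lemma 4(b), this changes $X(T)$ by at most $C\varepsilon$ in $H\times H$. ∎

## 5. Exact controllability and sliding modes

From now on $d\le3$ and the actuator is interior. The following linear result is of the type proved in [2, 14]. We include a proof for our boundary conditions and coefficients.

**Lemma 16.** Let $\tau\le1$, $Q=(0,\tau)\times\Omega$ and $\|a\|_{L^\infty(Q)}\le L$. For all data $(z_0,v_0)\in H\times H$ there is a control that steers

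$$z'+\kappa Az=\kappa\ell Av+1_\omega u,\qquad v'+\nu Av+av=\gamma z \tag{5.1}$$

to zero at time $\tau$ and satisfies $\|u\|_{L^2}\le C_{\tau,L}(\|z_0\|+\|v_0\|)$.

*Proof.* Fix a nonempty open set $\omega_0\Subset\omega$. We use the Carleman estimate for Neumann conditions [13] (see also [12]). It provides a positive function $\alpha\in C^2(\overline\Omega)$ with the following property. Put $\sigma=s/(t(\tau-t))$, $\varrho=e^{-2\sigma\alpha}$ and
$$I_j(p)=\int_Q\varrho\,\sigma^j\Big(\sigma^{-1}(|p_t|^2+|\Delta p|^2)+\sigma|\nabla p|^2+\sigma^3p^2\Big).$$
Then, for $\mu\in\{\kappa,\nu\}$, all large $s$ and all $p\in H^1(0,\tau;H)\cap L^2(0,\tau;D(A))$,

$$I_j(p)\le C\int_Q\varrho\,\sigma^j|p_t+\mu\Delta p|^2+C\int_0^\tau\!\!\int_{\omega_0}\varrho\,\sigma^{j+3}p^2 \tag{5.2}$$

holds with $j=0$, and $C$ is independent of $s$.

The case $j=1$ follows by applying this estimate to $\sigma^{1/2}p$. A cutoff in time justifies this, because $\varrho$ vanishes to infinite order at both endpoints. The extra terms are absorbed for large $s$, since $|\sigma'|\le\sigma^2$.

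The adjoint system is
$$p_t+\kappa\Delta p=-\gamma q,\qquad q_t+\nu\Delta q=aq+\kappa\ell\Delta p,$$
with Neumann conditions. By density we may take final data in $V\times V$, so that (5.2) applies. Use it with $j=1$ for $p$ and $j=0$ for $q$. The term $\int\varrho|\Delta p|^2$ is bounded by $I_1(p)$, and $\int\varrho\sigma q^2$ is absorbed in $I_0(q)$. For a fixed large $s$ this gives
$$I_1(p)+I_0(q)\le C\int_0^\tau\!\!\int_{\omega_0}\varrho(\sigma^4p^2+\sigma^3q^2).$$

Take $\chi\in C_c^\infty(\omega)$ with $\chi\ge0$ and $\chi=1$ on $\omega_0$. The first adjoint equation and the Cauchy–Schwarz inequality give
$$\gamma\int_Q\chi\varrho\sigma^3q^2=\int_Qp\,(\partial_t-\kappa\Delta)(\chi\varrho\sigma^3q)\le CI_0(q)^{1/2}\Big(\int_0^\tau\!\!\int_\omega\varrho\sigma^7p^2\Big)^{1/2}.$$
Hence $I_1(p)+I_0(q)\le C\int_0^\tau\int_\omega p^2$.

The energy estimate for $(\kappa\ell^2/\nu)\|p\|^2+\|q\|^2$ bounds its value at time $0$ by a constant times its value at any later time. Integrating over $(\tau/4,3\tau/4)$ gives
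$$\|p(0)\|^2+\|q(0)\|^2\le C\int_0^\tau\!\!\int_\omega p^2 .$$
By duality, this observability inequality is equivalent to the assertion. ∎

We also need a uniform bound. Let $(z,v)$ solve (5.1), or let it be the difference of two controlled solutions. In the latter case let $L$ be the Lipschitz constant of $g$. By comparison, using the monotonicity of $\beta$, the function $|v|$ is bounded by the solution of
$$U'+\nu AU=LU+\gamma|z|,\qquad U(0)=|v(0)| .$$
Since $\|e^{-tA}\|_{H\to L^\infty}\le Ct^{-d/4}$ and $d\le3$, we obtain, for $t\le1$,

$$\|v(t)\|_\infty\le C\Big(\min\big\{\|v(0)\|_\infty,\ t^{-d/4}\|v(0)\|\big\}+\sup_{[0,t]}\|z\|\Big). \tag{5.3}$$

### Proof of Theorem 2

Choose $0<t_1<t_2<t_3<T$, with $t_3-t_1\le1$, inside an interval on which $\hat\varphi$ is separated. Choose $r_0>0$ so that, on this interval, all values $\hat\varphi+r$ with $|r|\le r_0$ lie in a fixed compact subset of $J$. Write $(z,v)=X-\hat X$.

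*Approaching the trajectory.* By Theorem 1, we can arrange $\|z(t_1)\|+\|v(t_1)\|\le\varepsilon$. Use the control $\hat u$ on $(t_1,t_2)$. Lemma 4(b) and (5.3) give
$$\|z(t_2)\|+\|v(t_2)\|_\infty\le C\varepsilon ,$$
with $C$ independent of $\varepsilon$.

*Reaching it exactly.* Let $Q'=(t_2,t_3)\times\Omega$, and let $\mathsf T$ denote truncation to $[-r_0,r_0]$. For $\tilde v\in L^2(Q')$ put
$$a_{\tilde v}=\gamma\ell+\int_0^1F''(\hat\varphi+\lambda\mathsf T\tilde v)\,d\lambda .$$
These coefficients are bounded by one constant $L$, independent of $\tilde v$ and $\varepsilon$.

Consider the solutions of (5.1) on $Q'$ with $a=a_{\tilde v}$ and data $(z,v)(t_2)$ that vanish at $t_3$ and whose controls obey the bound of Lemma 16. Let $\Lambda(\tilde v)$ be the set of their components $v$. This set is nonempty and convex.

By the energy estimate for $\|z\|^2+(\kappa\ell^2/\nu)\|v\|^2$ and the Aubin–Lions lemma, all these sets lie in one compact convex subset of $L^2(Q')$. The graph of $\Lambda$ is closed: if $\tilde v_n\to\tilde v$, then $a_{\tilde v_n}\to a_{\tilde v}$ boundedly and in measure, and we can pass to weak limits in (5.1). The Kakutani fixed point theorem gives $v\in\Lambda(v)$, with a control $u_1$.

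For this solution, the energy estimate gives $\sup\|z\|\le C\varepsilon$, and then (5.3) gives $\|v\|_{L^\infty(Q')}\le C\varepsilon$. For small $\varepsilon$ the truncation is inactive, so
$$a_vv=\gamma\ell v+F'(\hat\varphi+v)-F'(\hat\varphi).$$
Thus $\hat X+(z,v)$ solves the nonlinear system with control $\hat u+u_1$, and it equals $\hat X$ at time $t_3$. Use the control $\hat u$ afterwards.

*Automatic separation.* Under (Q), apply (5.3) to the difference between $\hat X$ and the zero solution. It shows that $\hat\varphi$ is bounded on an interval of positive times.

For the logarithmic potential, let $f=0$ and $\hat u=0$, and assume without loss that $T\le1$. Take $t_0\in(0,T)$ at which $\hat X$ is differentiable. Lemma 4(a), applied to time translates, gives $\hat\varphi'\in L^\infty(t_0,T;H)$. Since $\hat\theta'+\kappa A\hat\theta=-\ell\hat\varphi'$ and $d\le3$, the function $\hat\theta$ is bounded on $(t_*,T)\times\Omega$ for any $t_*\in(t_0,T)$. So $|\gamma\hat\theta-F_0'(\hat\varphi)|\le M$ there, for some $M$.

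Choose $\delta\in(0,1)$ with $\beta(1-\delta)\ge M+1$. Then $1-\delta(t-t_*)$ is a supersolution of the phase equation, and its negative is a subsolution. Hence $|\hat\varphi(t)|\le1-\delta(t-t_*)$, and the solution is separated. ∎

### Proof of Corollary 3

Assume (1). On that time interval, the phase equation gives $\theta=\theta^*$. The heat balance then gives $\kappa A\theta^*=1_\omega u(t)$ for a.e. $t$, which is (2).

Assume (2). Then $(\theta^*,\varphi^*)$ is a separated stationary solution with control $\kappa A\theta^*|_\omega$, and Theorem 2 gives (3). Clearly (3) implies (1).

The motion in (3) solves the relay system, with the selection $\mathsf d/\rho\in\operatorname{sign}0$. Let $(z,v)$ be the difference between any solution of the relay system and this motion. The extra source in the equation for $z$ is $1_\omega(\mathsf d-\rho\varsigma)$, with $\varsigma\in\operatorname{sign}z$. Its product with $z$ is nonpositive. Testing the two difference equations with $z$ and $(\kappa\ell^2/\nu)v$, as in [5], gives
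$$\frac d{dt}\Big(\|z\|^2+\frac{\kappa\ell^2}\nu\|v\|^2\Big)\le C\big(\|z\|^2+\|v\|^2\big).$$
Since the initial difference is zero, $z=v=0$. ∎
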